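# Dehornoy's braid matrices: splitting, and simplicity of the leading eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hivert, Novelli and Thibon proved that the characteristic polynomial of the matrix $M_n$ of normal pairs of simple braids divides that of $M_{n+1}$. We show that $M_n$ is, up to similarity, a direct summand of $M_{n+1}$ for $n\ge2$, and we prove the analogue in type $B$. For every fixed $k$, we then find the asymptotics of the $k$ largest eigenvalues of $M_n$, prove that they are positive and simple for large $n$, and determine which of them come from $M_{n-1}$. In particular, the spectral radius is asymptotic to $0.9716\ldots\cdot n!\,(0.69166\ldots)^n$.

## 1. Introduction

For a finite Coxeter group $W$, let $M(W)$ be the matrix indexed by $W$ whose $(\sigma,\tau)$ entry is $1$ if $\operatorname{Des}(\tau^{-1})\subseteq\operatorname{Des}(\sigma)$, and $0$ otherwise. Put $M_n=M(\mathfrak S_n)$ and $P_n(x)=\det(xI-M_n)$. Write $M_n^B$ for the matrix of type $B_n$, and $p(n)$ for the number of partitions of $n$.

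The sum $b_{n,d}$ of the entries of $M_n^{d-1}$ is the number of positive $n$-strand braids of Garside length at most $d$ [D]. Thus the spectral radius $\rho_n$ of $M_n$ is the growth rate of the braid monoid with respect to simple braids.

### Previous results

Dehornoy [D] reduced $M_n$ to a matrix of size $p(n)$. He conjectured that $P_{n-1}$ divides $P_n$ and, more precisely, that each step adds $p(n)-p(n-1)$ *simple* nonzero eigenvalues.

Hivert, Novelli and Thibon [HNT] proved the divisibility by constructing a surjective intertwining derivation. Foissy and Fromentin [FF] proved the divisibility in type $B$ and observed that it fails in type $D$. These arguments exhibit the smaller matrix as a quotient of the larger one. They do not give the size or multiplicity of the new eigenvalues, and I know of no later result on the simplicity.

Dehornoy computed $\rho_n$ for small $n$. The best lower bound I know in the literature follows from Kolpakov and Rivin [KR, Lemmas 1 and 2], and has order $n!\,(4/\pi^2)^n$. The numbers $b_{n,2}$ are given by a Bessel generating function of Carlitz, Scoville and Vaughan [CSV]; see [D].

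### New results

**Theorem 1.** For $n\ge2$, the matrix $M_{n+1}$ is similar over $\mathbb Q$ to a block-diagonal matrix having $M_n$ as a block. The same holds for $M^B_{n+1}$ and $M^B_n$ for $n\ge1$.

The restriction $n\geq2$ is necessary, since $M_2$ is a single Jordan block.

The main theorem involves the Bessel functions $J_m$. Let $j=2.40482\ldots$ be the first positive zero of $J_0$, and put
$$s=j/2,\qquad c=s^2=1.44579\ldots,\qquad A=\frac1{sJ_1(j)}=1.60197\ldots,$$
$$T_m=\det\big(J_{l-k}(j)\big)_{1\le k,l\le m},\qquad \theta_k=\frac{A\,c^k\,T_{k+1}}{k\,T_k}\quad(k\ge2).$$
The $\theta_k$ are positive (Section 3). The first three are
$$\theta_2=c,\qquad \theta_3=\frac{c(4c+1)}6,\qquad \theta_4=\frac{3c^2(2c-1)}{4c+1}.$$

Let $\mathcal P$ be the set of partitions with no part equal to $1$, including the empty partition. For $\alpha\in\mathcal P$ with $\ell(\alpha)$ parts, put
$$w(\alpha)=|\alpha|-\ell(\alpha),\qquad \theta_\alpha=\prod_i\theta_{\alpha_i}.$$
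Let $\mathcal P_r=\{\alpha\in\mathcal P: w(\alpha)\le r\}$. This set has $p(0)+\dots+p(r)$ elements.

**Theorem 2.** Fix $r\ge0$. For all large $n$, the matrix $M_n$ has eigenvalues $\lambda_{n,\alpha}$, $\alpha\in\mathcal P_r$, with the following properties.

**(a)** Each $\lambda_{n,\alpha}$ is real, positive and algebraically simple, and
$$\lambda_{n,\alpha}\sim \frac{A}{\sqrt e}\;\frac{n!}{c^{\,n}}\;\frac{\theta_\alpha}{n^{w(\alpha)}}\qquad(n\to\infty).$$

**(b)** All other eigenvalues of $M_n$ are $O(n!\,c^{-n}n^{-r-1})$.

**(c)** $\lambda_{n,\alpha}$ is an eigenvalue of $M_{n-1}$ if and only if $\alpha$ has a part equal to $2$. More precisely, $\lambda_{n,\beta\cup(2)}=\lambda_{n-1,\beta}$.

Infinitely many $\alpha\in\mathcal P$ have no part $2$, so we obtain the following.

**Corollary 3.** For every $k$ and all large $n$, the $k$ roots of $P_n/P_{n-1}$ of largest modulus are positive and simple, and none is a root of $P_{n-1}$.

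**Corollary 4.** We have $\rho_n\sim Ae^{-1/2}\,n!\,(4/j^2)^n$. Moreover, $b_{n,d}=(\sqrt e+o(1))\,n!\,\rho_n^{\,d-1}$ as $n\to\infty$, uniformly in $d\ge2$.

For $n=8$ the asymptotic formula gives about $2052$, against Dehornoy's value $\rho_8\approx2066.6$. The limit of $\rho_n/(n\rho_{n-1})$ is $4/j^2=0.69166\ldots$, which is close to $\log2$ but different from it.

Corollary 3 proves Dehornoy's simplicity conjecture at the top of the spectrum. I do not prove it for the whole spectrum.

Section 2 proves Theorem 1. Section 3 shows that the $\theta_k$ are multiplicatively independent, which is the source of the simplicity. Sections 4–6 prove Theorem 2 and Corollary 4. Notation for symmetric functions follows [M].

## 2. Reduction to symmetric functions, and the splitting

### 2.1 The reduction

The reduction below is a form of the one in [D], in which we also keep track of the nilpotent part.

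Let $(W,S)$ be of type $A$ or $B$. Let $\mathcal R$ be the rational span of the characters of $W$, and let $\omega$ be multiplication by the sign character. For $I\subseteq S$ put
$$\mathbf h_I=\operatorname{Ind}_{W_I}^W1,\qquad \mathbf r_I=\sum_{I'\supseteq I}(-1)^{|I'\setminus I|}\mathbf h_{I'}.$$
Let $\mathcal V$ be the span of the $\mathbf h_I$, and put $q=\dim\mathcal V$. Define $\Phi$ on $\mathcal R$ by
$$\Phi f=\sum_I\langle f,\mathbf r_I\rangle\,\mathbf h_I=\sum_I(-1)^{|I|}\langle f,\mathbf h_I\rangle\,\omega\mathbf h_I.\tag{1}$$
The second equality follows from Solomon's formula $\omega\mathbf h_I=\sum_{I'\subseteq I}(-1)^{|I'|}\mathbf h_{I'}$ [So].

We use the Frobenius characteristic [M, Chapter I, §7 and Appendix B].

* For $\mathfrak S_n$, the space $\mathcal R$ is the space $\Lambda_n$ of symmetric functions of degree $n$. The $\mathbf h_I$ are the products $h_{i_1}\cdots h_{i_l}$ indexed by compositions of $n$, and $|I|=n-l$.
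* For $B_n$, the space $\mathcal R$ is the degree $n$ part of $\Lambda(X_+)\otimes\Lambda(X_-)$, with the products of Schur functions orthonormal. The map $\omega$ is the usual involution followed by the exchange of the two alphabets. The $\mathbf h_I$ are the products $h_k(X_+)\,(h_{i_1}\cdots h_{i_l})(X_++X_-)$, where $k\ge0$ and $(i_1,\dots,i_l)$ is a composition of $n-k$. Again $|I|=n-l$.

In both cases the distinct $\mathbf h_I$ are linearly independent, and $\mathbf h_I$ determines $|I|$. By (1), $\Phi$ therefore has kernel $\mathcal V^\perp$ and is invertible on $\mathcal V$. We have $q=p(n)$ in type $A$, and $q=p(0)+\dots+p(n)$ in type $B$.

**Lemma 5.** The matrix $M=M(W)$ is similar over $\mathbb Q$ to the direct sum of $\Phi|_{\mathcal V}$, of $2^{|S|}-q$ nilpotent Jordan blocks of size $2$, and of $|W|-2^{|S|+1}+q$ zero blocks of size $1$. The sum of the entries of $M^{d-1}$ is $\langle\Phi^{d-1}\mathbf h_\emptyset,\mathbf h_\emptyset\rangle$.

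*Proof.* Write $\operatorname{Asc}=S\setminus\operatorname{Des}$. Then $M=EZ$, where $E(\sigma,I)$ is the indicator of $\operatorname{Asc}\sigma=I$, and $Z(I,\tau)$ is the indicator of $I\subseteq\operatorname{Asc}\tau^{-1}$. Every subset of $S$ is an ascent set, so $E$ and $Z$ have rank $2^{|S|}$.

Counting minimal double coset representatives gives
$$\langle\mathbf h_I,\mathbf h_{I'}\rangle=\#\{\tau: I\subseteq\operatorname{Asc}\tau^{-1},\ I'\subseteq\operatorname{Asc}\tau\}.$$
Hence $(ZE)(I,I')=\langle\mathbf h_I,\mathbf r_{I'}\rangle$.

Let matrices act on row vectors. Then $ZE=HR$, where $H$ represents $I\mapsto\mathbf h_I\in\mathcal V$, and $R$ represents $f\mapsto(\langle f,\mathbf r_I\rangle)_I$ on $\mathcal V$. Both have rank $q$, and $RH$ represents $\Phi|_{\mathcal V}$.

Thus $M$ has rank $2^{|S|}$, while $M^k=EH(RH)^{k-2}RZ$ has rank $q$ for $k\ge2$. Also $(RZ)M=(RH)(RZ)$. These facts give the first claim.

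Row $\emptyset$ of $Z$ consists of ones, and each row of $E$ has sum one. So the sum of the entries of $M^{d-1}$ is the sum of row $\emptyset$ of $ZM^{d-1}E=H(RH)^{d-1}R$. The second claim follows from $\sum_I\mathbf r_I=\mathbf h_\emptyset$. ∎

### 2.2 Proof of Theorem 1

Let $\Phi=\bigoplus_{n\geq 0}\Phi_n$ act on $\bigoplus_{n\geq0}\mathcal R_n$, with $\Phi_0=1$. Put
$$F(X,Y)=\sum_{k\ge0}(-1)^kh_k(X)e_k(Y).$$
Summing (1) over compositions gives $(\Phi f)(Y)=\langle f(X),K\rangle_X$, where
$$K=\frac1{F(X,Y)}\ \text{ in type }A,\qquad K=\frac{F(X_+,Y_-)}{F(X_++X_-,\,Y_++Y_-)}\ \text{ in type }B.\tag{2}$$
The first formula is the commutative form of a remark in [HNT].

Consider the mutually adjoint derivations
$$D_0=\sum_{k\ge1}(k+1)p_k\frac{\partial}{\partial p_{k+1}},\qquad U_0=\sum_{k\ge1}k\,p_{k+1}\frac{\partial}{\partial p_k},$$
summed over both alphabets in type $B$. With the convention $X_+=X_-=X$ in type $A$, put
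$$D=D_0-\frac{\partial}{\partial p_1(X_-)},\qquad U=U_0+p_1(X_+).$$
Then $D^*=U_0-p_1(X_-)$ and $U=-\omega D^*\omega$. In type $A$, the operator $D$ is the commutative image of the derivation of [HNT], and $D,U$ are instances of Kerov's operators [O].

For a single alphabet, the generating series of the $h_k$ and the $e_k$ give
$$De_k=-ke_{k-1},\qquad (U_0+p_1)h_k=(k+1)h_{k+1}.$$
So the derivation $\partial=D_Y-(U_0)_X$ satisfies $\partial F(X,Y)=p_1(X)F(X,Y)$. In type $B$ this identity applies to both the numerator and the denominator in (2).

In both types we get $\partial K=-p_1(X_-)K$, that is, $D_YK=D_X^*K$. This says that $D\Phi=\Phi D$. By (1) we have $\Phi^*=\omega\Phi\omega$, so taking adjoints gives $U\Phi=\Phi U$.

Evaluation on each $p_k$ shows that $[D_0,U_0]$ is twice the degree operator. Hence
$$DU=UD+(2n-\varepsilon)\quad\text{on }\mathcal R_n,$$
with $\varepsilon=1$ in type $A$ and $\varepsilon=0$ in type $B$. A nonzero eigenvalue of $UD$ on $\mathcal R_n$ is an eigenvalue of $DU$ on $\mathcal R_{n-1}$. By induction, every eigenvalue of $DU$ on $\mathcal R_n$ has the form $\sum_{i=m}^n(2i-\varepsilon)$ with $0\le m\le n$.

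These numbers are positive in the ranges of Theorem 1. Thus $DU$ is invertible on $\mathcal R_n$, and
$$\mathcal R_{n+1}=U\mathcal R_n\oplus\ker(D|_{\mathcal R_{n+1}}).$$
Both summands are $\Phi$-stable, and $U$ identifies $\Phi_n$ with the action on the first. So the invertible part of $\Phi_n$ is a direct summand of that of $\Phi_{n+1}$.

It remains to compare the nilpotent blocks in Lemma 5. When $n$ increases by one, $2^{|S|}$ doubles, $q$ increases by an amount between $0$ and $2^{|S|}$, and $|W|$ increases by at least $2|W|\ge2^{|S|+1}$. So neither block count decreases. ∎

From now on we work in type $A$.

## 3. The constants $\theta_k$

**Proposition 6.** The numbers $\theta_2,\theta_3,\dots$ are positive and multiplicatively independent. In particular, the $\theta_\alpha$, $\alpha\in\mathcal P$, are pairwise distinct.

Write $e^{\eta(z+1/z)}=\sum_m f_mz^m$ and $t_m(\eta)=\det(f_{k-l})_{1\le k,l\le m}$. We use three known results.

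* **Siegel [Si].** $J_0(x)$ is transcendental for every nonzero algebraic $x$. Hence $c$ is transcendental.
* **Gessel [G].** $t_m(\eta)=\sum_n\pi_{m,n}\,\eta^{2n}/n!$, where $\pi_{m,n}$ is the proportion of permutations in $\mathfrak S_n$ with no increasing subsequence longer than $m$.
* **Discrete Painlevé II** (Borodin [B, Theorem 1], also obtained by Baik and by Adler–van Moerbeke). Define $x_0=-1$, $x_1=f_1/f_0$ and
$$x_{k+1}+x_{k-1}=\frac{kx_k}{\eta(x_k^2-1)}.$$
Then $t_{k+1}t_{k-1}/t_k^2=1-x_k^2$ for $k\ge1$, as meromorphic functions of $\eta$.

### 3.1 Positivity

At $\eta=is$ we have $f_m=i^mJ_m(j)$, so $T_m=t_m(is)$. From $J_0(j)=0$ and $J_2(j)=J_1(j)/s$ we get
$$T_2=J_1(j)^2>0,\qquad T_3=2J_1(j)^3/s>0,\qquad\theta_2=c.$$
For $m\ge4$, Gessel's formula gives
$$|T_m-e^{-c}|\le\sum_{n\ge5}\frac{(3/2)^n}{n!}<0.1<e^{-c}.$$
So $T_m>0$ for all $m\ge2$, and every $\theta_k$ is positive.

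### 3.2 A rational recurrence

Let $\zeta$ be an indeterminate. Put $\kappa_k=1$ for even $k$ and $\kappa_k=\zeta$ for odd $k$. Define $y_k,B_k\in\mathbb Q(\zeta)$ by
$$y_2=1,\quad y_3=\tfrac12,\qquad B_k=y_k^2-\kappa_k,\qquad y_{k+1}+y_{k-1}=\frac{k\,y_k}{B_k}\quad(k\ge3).\tag{3}$$
Let $H_m=1+\frac12+\dots+\frac1m$. Induction shows that the $y_k$ are well defined and regular at $0$, with
$$y_{2m}(0)=2mH_m-1,\qquad y_{2m+1}(0)=\frac1{2H_m}.$$
For the even step, use $y_{2m}(0)-1=2mH_{m-1}$. In particular $y_k(0)>0$ and $B_k(0)>0$ for $k\ge3$. These rational functions are therefore nonzero, so they are finite and nonzero at the transcendental point $-c$.

Now set $\zeta=\eta^2$. Put $\tilde y_k=x_k$ for even $k$, and $\tilde y_k=\eta x_k$ for odd $k$. The $\tilde y_k$ satisfy the recurrence in (3) for all $k\ge1$, so
$$\tilde y_2=1+\frac{\tilde y_1}{\tilde y_1^2-\zeta},\qquad \tilde y_3=\frac1{\tilde y_2+1}-\frac{\zeta}{\tilde y_1}.$$
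As $\eta\to is$, we have $\tilde y_1\to\infty$. Hence $\tilde y_2\to1$ and $\tilde y_3\to\frac12$, and by induction $\tilde y_k\to y_k(-c)$ for all $k\ge2$.

It follows that $T_{k+1}T_{k-1}/T_k^2$ is the value of $-B_k/\kappa_k$ at $-c$, for $k\ge3$. Thus $\theta_k=\Theta_k(-c)$, where
$$\Theta_2=-\zeta,\qquad \Theta_k=\frac{k-1}{k}\,\frac{\zeta B_k}{\kappa_k}\,\Theta_{k-1}\quad(k\ge3).\tag{4}$$

### 3.3 Each $B_m$ has a new zero

The next proof is a shooting argument, of the kind used by Lew and Quarles [LQ] for positive solutions of a related recurrence.

**Lemma 7.** For every $m\ge3$ there is a real $\zeta_m\ne0$ at which $B_m$ vanishes and $B_3,\dots,B_{m-1}$ are finite and positive.

*Proof.* Consider the open set of real $\zeta$ at which $y_k$ and $B_k$ are finite and positive for all $3\le k\le m$. Let $I$ be its component containing $0$.

Suppose $\xi$ is a finite endpoint of $I$, and let $k\in[3,m]$ be the least index at which the condition fails at $\xi$. By (3) and minimality, $y_k$ is finite at $\xi$. By continuity, $y_k(\xi)\geq 0$ and $B_k(\xi)\ge0$. There are two cases.

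**(i)** $y_k(\xi)=0$. Then $B_k(\xi)=-\kappa_k(\xi)$ is nonnegative and nonzero, so $k$ is odd and $\xi<0$. By (3), $y_{k+1}(\xi)=-y_{k-1}(\xi)<0$. This forces $k=m$.

**(ii)** $y_k(\xi)>0$ and $B_k(\xi)=0$. Then $y_{k+1}$ has a pole at $\xi$, so $y_{k+2}(\xi)=-y_k(\xi)<0$. This forces $k\ge m-1$.

It suffices to find an endpoint in case (ii) with $k=m$.

*Suppose $m$ is even.* Since $y_4=(5+4\zeta)/(1-4\zeta)$, we have $B_4(-\frac12)=0$. So $I$ has a finite left endpoint $\xi<0$. Case (i) is excluded by parity. Case (ii) with $k=m-1$ is excluded because $B_k(\xi)\ge-\xi>0$ for odd $k$.

*Suppose $m$ is odd.* Since $B_3(\frac14)=0$, the interval $I$ has a finite right endpoint $\xi>0$, and case (i) is excluded. This settles $m=3$. For $m\ge5$, put $\epsilon_k=(-1)^ky_k'/y_k$ on $[0,\xi)$. Logarithmic differentiation of (3) gives, for $3\le k<m$,
$$\frac{y_{k+1}\epsilon_{k+1}+y_{k-1}\epsilon_{k-1}}{y_{k+1}+y_{k-1}}=\frac{y_k^2+\kappa_k}{y_k^2-\kappa_k}\,\epsilon_k+\frac{\kappa_k'}{B_k}.$$
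If $\epsilon_k\ge0$, the right side is at least $\epsilon_k$. The left side is an average of $\epsilon_{k+1}$ and $\epsilon_{k-1}$ with positive weights. Induction therefore gives
$$0=\epsilon_2=\epsilon_3\le\epsilon_4\le\dots\le\epsilon_m.$$
Since $m-1$ is even, $y_{m-1}\ge y_{m-1}(0)>1$ on $[0,\xi)$. This excludes case (ii) with $k=m-1$. ∎

*End of the proof of Proposition 6.* Suppose that $\prod_{k=2}^m\theta_k^{n_k}=1$, with integers $n_k$ and $n_m\ne0$. Since $c$ is transcendental, $\prod_k\Theta_k^{n_k}=1$ in $\mathbb Q(\zeta)$. This is impossible for $m=2$. For $m\ge3$, formula (4) and Lemma 7 show that $\Theta_m$ vanishes at $\zeta_m$, while $\Theta_2,\dots,\Theta_{m-1}$ are finite and nonzero there. This is a contradiction. ∎

## 4. The dominant pole of the kernel

Put $t=p_1(X)p_1(Y)$, and for $k\ge2$ put
$$u_k=\frac{p_k(X)}{p_1(X)^k},\qquad v_k=\frac{p_k(Y)}{p_1(Y)^k}.$$
Writing $\operatorname{CT}$ for the constant term in $z$, we have
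$$F=\operatorname{CT}\exp\sum_{k\ge1}\frac{p_k(X)z^k-p_k(Y)z^{-k}}k=\operatorname{CT}\exp\Big(z-\frac tz+\sum_{k\ge2}\frac{u_kz^k-v_kt^kz^{-k}}k\Big).\tag{5}$$
Denote the last expression by $F(t;u,v)$. By (2), the kernel of $\Phi_n$ is $t^n$ times the polynomial $[t^n]\,F(t;u,v)^{-1}$.

We let $u$ and $v$ range over finitely supported complex sequences, and put $|u|=\sup_k|u_k|^{1/k}$. "Holomorphic" means holomorphic in each finite set of variables. All bounds are independent of that set. For $\mu\in\mathcal P$ write $u^\mu=\prod_iu_{\mu_i}$.

The function $F(t;0,0)=J_0(2\sqrt t)$ has exactly one zero in $|t|\le3$, namely the simple zero $c$. At that point $t\,\partial_tF=-1/A$. Computing (5) on $|z|=1$ shows that $F(t;u,v)\to F(t;0,0)$ uniformly on $|t|\le3$ as $|u|,|v|\to0$.

Fix a sufficiently small $\delta\in(0,\frac13)$. From now on $|u|,|v|\le\delta$. By Rouché's theorem, $F$ has a unique zero $\tau(u,v)$ in $|t|\le 3$. This zero is simple, holomorphic in $(u,v)$, and close to $c$. Write
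$$\tau=c\,e^{-\varphi(u,v)},\qquad \mathcal A(u,v)=\frac{-1}{\tau\,\partial_tF(\tau;u,v)}.$$
The functions $\varphi$ and $\mathcal A$ are bounded and holomorphic, with real Taylor coefficients. We have $\varphi(0,0)=0$ and $\mathcal A(0,0)=A$. Since $c/3<1/2$, the residue theorem on $|t|=3$ gives, uniformly in $u$ and $v$,
$$k_n(u,v):=c^n\,[t^n]\frac1F=\mathcal A\,e^{n\varphi}+O(2^{-n}).\tag{6}$$

**Lemma 8.** The coefficients of $u_2$ and $v_2$ in $\varphi$ are $-\frac12$ and $\frac12$. If $\varphi_{kl}$ is the coefficient of $u_kv_l$, then
$$\det(\varphi_{kl})_{2\le k,l\le m}=\prod_{k=2}^m\frac{\theta_k}{k}\qquad(m\ge2).$$

*Proof.* Use the coordinates $p_k=p_k(X)$ and $q_k=p_k(Y)$ for $k\le m$, with the other power sums set to zero. We work near the point $p=q=(s,0,\dots,0)$. There $F=g\Sigma$, where
$$\Sigma=\log(t/\tau)=\log(p_1q_1/c)+\varphi(u,v),$$
and $g$ is holomorphic with value $-1/A$ at the point.

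By (5) and the identity $e^{s(z-1/z)}=\sum_k J_k(j)z^k$, at this point
$$F_{p_k}=\frac{J_{-k}(j)}k,\qquad F_{q_l}=-\frac{J_l(j)}l,\qquad F_{p_kq_l}=-\frac{J_{l-k}(j)}{kl}.$$
So the coefficient of $u_2$ in $\varphi$ is $c\,\Sigma_{p_2}=-AcJ_2(j)/2=-\frac12$. Likewise the coefficient of $v_2$ is $\frac12$.

For a function $f$ vanishing at the point, consider the bordered determinant of size $m+1$, evaluated there:
$$\mathcal B(f)=\det\begin{pmatrix}0&f_{q_l}\\ f_{p_k}&f_{p_kq_l}\end{pmatrix}_{1\le k,l\le m}.$$
Row and column operations give $\mathcal B(g\Sigma)=g^{m+1}\mathcal B(\Sigma)$. The formulas above give $\mathcal B(F)=(-1)^mT_{m+1}/m!^2$.

At the point, $\Sigma_{p_1}=\Sigma_{q_1}=1/s$ and $\Sigma_{p_1q_l}=\Sigma_{p_kq_1}=0$. Also $\Sigma_{p_kq_l}=s^{-k-l}\varphi_{kl}$ for $k,l\ge2$. Hence $\mathcal B(\Sigma)=-c^{-m(m+1)/2}\det(\varphi_{kl})$, and
$$\det(\varphi_{kl})=A^{m+1}c^{m(m+1)/2}\,T_{m+1}/m!^2.$$
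This equals the stated product, because $A^2cT_2=1$. ∎

## 5. Approximation by operators of bounded rank

### 5.1 A common Hilbert space

Let $\mathcal H$ be the completion of $\mathbb C[p_2,p_3,\dots]$ for the Hall product $\langle p_\mu,p_\nu\rangle=z_\mu\delta_{\mu\nu}$. We regard $\Lambda_n\otimes\mathbb C$ as a subspace of $\mathcal H$ through the isometry
$$p_1^{\,n-|\mu|}p_\mu\mapsto\sqrt{(n-|\mu|)!}\;p_\mu\qquad(\mu\in\mathcal P,\ |\mu|\le n).$$
Operators on this subspace are extended by zero on its orthogonal complement.

For power series $f(u)=\sum f_\mu u^\mu$ and $g(u,v)=\sum g_{\mu\nu}u^\mu v^\nu$, define a vector and an operator by
$$\iota_nf=\sum_{|\mu|\le n}f_\mu\sqrt{\frac{(n-|\mu|)!}{n!}}\;p_\mu,\qquad [g]_n=\sum_{\mu,\nu}g_{\mu\nu}\,\langle\,\cdot\,,\iota_nu^\mu\rangle\,\iota_nv^\nu .$$
The description of the kernel in Section 4 becomes
$$\Psi_n:=\frac{c^n}{n!}\,\Phi_n=[k_n]_n.$$

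**Lemma 9.** For each $b\ge0$ there is a square-summable function $\chi$ on $\mathcal P$, independent of $n$, with the following properties in the orthonormal basis $p_\mu/\sqrt{z_\mu}$.

* If $f$ is holomorphic and $|f|\le Le^{bn|u|^2}$, the coordinates of $\iota_nf$ are bounded by $L\chi(\mu)$.
* If $g$ is holomorphic and $|g|\le Le^{bn(|u|^2+|v|^2)}$, the entries of $[g]_n$ are bounded by $L\chi(\mu)\chi(\nu)$. In particular $\|[g]_n\|=O(L)$.

*Proof.* Let $a=|\mu|\le n$. Cauchy's estimate on the polydisc $|u|\le\delta\sqrt{a/n}$ gives
$$|f_\mu|\le L\,e^{b\delta^2a}\,\delta^{-a}(n/a)^{a/2},$$
read as $L$ when $a=0$. We also have $z_\mu\le a^{\ell(\mu)}\le a^{a/2}$ and $(n-a)!/n!\le(e/n)^a$.

So we may take $\chi(\mu)=b_1^a\,a^{-a/4}$, with $b_1=e^{b\delta^2+1/2}/\delta$ and $\chi(\emptyset)=1$. This function is square-summable, since there are at most $2^a$ partitions of $a$. For $g$, apply the same estimate in both sets of variables. ∎

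We will apply the Schwarz lemma along the scaling $u_k\mapsto x^ku_k$, which multiplies $|u|$ by $|x|$ and $u^\mu$ by $x^{|\mu|}$. Put
$$\varphi^\times=\varphi(u,v)-\varphi(u,0)-\varphi(0,v).$$
Since $\varphi$ is bounded, the Schwarz lemma gives
$$\varphi(u,0)=O(|u|^2),\qquad\varphi(0,v)=O(|v|^2),\qquad\varphi^\times=O(|u|^2|v|^2).\tag{7}$$

For $\alpha,\beta\in\mathcal P$, define
$$\mathbf a_{\alpha,n}=\iota_n\big(n^{|\alpha|/2}u^\alpha e^{n\varphi(u,0)}\big),\qquad \mathbf b_{\beta,n}=\iota_n\big(n^{|\beta|/2}v^\beta e^{n\varphi(0,v)}\big).$$
We claim that, in the norm of $\mathcal H$,
$$\mathbf a_{\alpha,n}\to\mathbf a_\alpha:=p_\alpha e^{-p_2/2},\qquad \mathbf b_{\beta,n}\to\mathbf b_\beta:=p_\beta e^{p_2/2}.\tag{8}$$
For fixed $\mu$ we have $(n-|\mu|)!/n!\sim n^{-|\mu|}$. Under the substitution $u_k=n^{-k/2}p_k$, the series $n\varphi(u,0)$ tends coefficientwise to $-p_2/2$, by Lemma 8. So each coordinate of $\mathbf a_{\alpha,n}$ converges to that of $\mathbf a_\alpha$.

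Since $n^{|\alpha|/2}u^\alpha=O(e^{n|u|^2})$, Lemma 9 and (7) give a square-summable bound on these coordinates, independent of $n$. Dominated convergence gives the first limit in (8). The second is proved in the same way.

### 5.2 The approximation

Fix $N\ge1$. Define $W_n:\mathcal H\to\mathbb C^{\mathcal P_N}$ by $W_nf=(\langle f,\mathbf a_{\alpha,n}\rangle)_\alpha$. Let $V_n:\mathbb C^{\mathcal P_N}\to\mathcal H$ send the basis vector $\beta$ to $\mathbf b_{\beta,n}$. Put $C_n=\operatorname{diag}(n^{-w(\alpha)/2})$.

**Proposition 10.** We have
$$\Psi_n=V_nC_n\Gamma_nC_nW_n+\mathcal E_n,\qquad\|\mathcal E_n\|=O(n^{-N/4}),$$
where the $\mathcal P_N\times\mathcal P_N$ matrices $\Gamma_n$ converge to
$$\Gamma(\beta,\alpha)=A\,[u^\alpha v^\beta]\exp\sum_{k,l\ge2}\varphi_{kl}u_kv_l.$$

*Proof.* Write $G_n=\mathcal Ae^{n\varphi^\times}=\sum g_{\alpha\beta}(n)u^\alpha v^\beta$, and set
$$\Gamma_n(\beta,\alpha)=g_{\alpha\beta}(n)\,n^{-(\ell(\alpha)+\ell(\beta))/2}.$$
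Every monomial of $\varphi^\times$ contains at least one $u_k$ and one $v_l$. So $g_{\alpha\beta}(n)$ is a polynomial in $n$ of degree at most $\min(\ell(\alpha),\ell(\beta))$. If both lengths equal $\ell$, the coefficient of $n^\ell$ involves only $\mathcal A(0,0)$ and the bilinear part of $\varphi^\times$. Hence $\Gamma_n\to\Gamma$.

Let $R_n$ be $G_n$ with the terms $\alpha,\beta\in\mathcal P_N$ removed. The removed terms contribute exactly $V_nC_n\Gamma_nC_nW_n$ to $[\mathcal Ae^{n\varphi}]_n$.

To bound $R_n$, put $\varrho=\max(|u|,|v|)$ and $y=n^{1/4}\varrho$, and take $n\ge\delta^{-4}$. By (7), $G_n=O(e^{by^4})$ for some $b\ge1$. Cauchy's estimate on $y\le1$ shows that each removed term is $O(y^{|\alpha|+|\beta|})$. Hence $R_n=O(e^{by^4})$.

Every monomial of $R_n$ has $|\alpha|+|\beta|>N$, so the Schwarz lemma gives $R_n=O(y^N)$ for $y\le1$. Thus $R_n=O(y^Ne^{by^4})$ on the whole domain. Now
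$$y^N=n^{-N/4}(\sqrt n\,\varrho)^N=O(n^{-N/4}e^{n\varrho^2}),\qquad y^4\le n\varrho^2.$$
Together with (7), this gives a constant $b'$ such that
$$R_n\,e^{n\varphi(u,0)+n\varphi(0,v)}=O\big(n^{-N/4}e^{b'n(|u|^2+|v|^2)}\big).$$
Apply Lemma 9 to this function and to the error term in (6). ∎

By (8), the norms of $V_n$ and $W_n$ are bounded, and $W_nV_n\to\Omega$, where $\Omega(\alpha,\beta)=\langle\mathbf b_\beta,\mathbf a_\alpha\rangle$.

### 5.3 Minors of the limit matrices

**Lemma 11.** Let $0\le r\le N$. Let $I$ and $I'$ be sets of the same size, each containing $\mathcal P_{r-1}$ and contained in $\mathcal P_r$, where $\mathcal P_{-1}$ is empty. Then
$$\det\Gamma[I,I']=\delta_{II'}\prod_{\mu\in I}\frac{A\theta_\mu}{z_\mu},\qquad\det\Omega[I,I']=\delta_{II'}\prod_{\mu\in I}\frac{z_\mu}{\sqrt e}.$$

*Proof.* Call a matrix $L$ on $\mathcal P_N$ *$w$-unitriangular* if $L(\alpha,\mu)=\delta_{\alpha\mu}$ whenever $w(\mu)\ge w(\alpha)$. The rows of such a matrix indexed by $I$ are supported on $I$, and $\det L[I,I]=1$. The same holds for $I'$. So if $L$ and $L'$ are $w$-unitriangular, the $[I,I']$ minor of $L\operatorname{diag}(d_\mu)L'^{\mathsf T}$ is $\delta_{II'}\prod_{\mu\in I}d_\mu$. We factor $\Gamma$ and $\Omega$ in this way.

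Only the variables of index at most $N+1$ matter for $\Gamma$. By Lemma 8 and Gaussian elimination,
$$\sum_{k,l\le N+1}\varphi_{kl}u_kv_l=\sum_{k\le N+1}\frac{\theta_k}k\,\tilde u_k\tilde v_k,$$
where $\tilde u_k-u_k$ and $\tilde v_k-v_k$ are linear forms in variables of index greater than $k$. The exponential of this sum is $\sum_\mu(\theta_\mu/z_\mu)\tilde u^\mu\tilde v^\mu$. The coefficient matrices $[u^\alpha]\tilde u^\mu$ and $[v^\beta]\tilde v^\mu$ are $w$-unitriangular, which gives the factorization of $\Gamma$.

For real $x,y$ we have $\langle e^{xp_2},e^{yp_2}\rangle=e^{2xy}$. Therefore
$$\langle e^{(x+1/2)p_2},e^{(y-1/2)p_2}\rangle=e^{-1/2}\langle e^{x(p_2-1)},e^{y(p_2+1)}\rangle.$$
Compare coefficients in $x$ and $y$. Since the Hall product factors over the variables $p_k$, we get
$$\Omega(\alpha,\beta)=e^{-1/2}\big\langle\, p_\beta|_{p_2\to p_2-1},\ p_\alpha|_{p_2\to p_2+1}\big\rangle.$$
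Each substitution adds only monomials of smaller weight $w$. This gives the factorization of $\Omega$. ∎

## 6. Proofs of Theorem 2 and Corollary 4

By Lemma 5, the nonzero eigenvalues of $M_n$, with their multiplicities, are those of $n!\,c^{-n}\Psi_n$. Put $\vartheta_\alpha=Ae^{-1/2}\theta_\alpha$.

### Parts (a) and (b)

Fix $r\ge0$ and take $N=4r+1$, so that $n^r\|\mathcal E_n\|\to0$. Fix $R$ larger than every $1/\vartheta_\alpha$ with $w(\alpha)=r$.

For large $n$, the operator $1-xn^r\mathcal E_n$ is invertible for all $|x|\le R$. On $\Lambda_n\otimes\mathbb C$, Sylvester's determinant identity gives
$$\det(1-xn^r\Psi_n)=\det(1-xn^r\mathcal E_n)\,f_n(x),$$
where
$$f_n(x)=\det\big(1-xn^rC_n\Gamma_nC_n\Omega_n(x)\big),\qquad\Omega_n(x)=W_n(1-xn^r\mathcal E_n)^{-1}V_n.$$
So the zeros of $f_n$ in $|x|<R$, with multiplicity, are the numbers $1/(n^r\lambda)$, where $\lambda$ runs over the eigenvalues of $\Psi_n$ with $|\lambda|>n^{-r}/R$. Moreover, $\Omega_n(x)\to\Omega$ uniformly on $|x|\le R$.

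For $I\subseteq\mathcal P_N$ put $\nu(I)=\sum_{\alpha\in I}(r-w(\alpha))$. The Cauchy–Binet formula gives
$$f_n(x)=\sum_{|I|=|I'|}(-x)^{|I|}\,n^{(\nu(I)+\nu(I'))/2}\,\det\Gamma_n[I,I']\,\det\Omega_n(x)[I',I].$$
The function $\nu$ attains its maximum $\nu_*$ exactly when $\mathcal P_{r-1}\subseteq I\subseteq\mathcal P_r$. By Lemma 11, uniformly on $|x|\le R$,
$$n^{-\nu_*}f_n(x)\longrightarrow\prod_{w(\alpha)<r}(-\vartheta_\alpha x)\prod_{w(\alpha)=r}(1-\vartheta_\alpha x).$$

By Proposition 6, the $\vartheta_\alpha$ are positive and pairwise distinct. Hurwitz's theorem now gives two conclusions for large $n$.

1. $\Psi_n$ has exactly $|\mathcal P_r|$ eigenvalues of modulus greater than $n^{-r}/R$, counted with multiplicity.
2. For each $\alpha$ of weight $r$, the operator $n^r\Psi_n$ has exactly one eigenvalue, counted with multiplicity, in any sufficiently small fixed disc centred at $\vartheta_\alpha$.

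The eigenvalue in the second conclusion is simple and tends to $\vartheta_\alpha$. It is real, because the spectrum and the disc are stable under complex conjugation.

Applying the second conclusion at the weights $0,\dots,r$ proves (a). Now apply it also at weight $r+1$. By the first conclusion at weight $r+1$, the eigenvalues so obtained exhaust those of modulus greater than a suitable constant times $n^{-r-1}$. This proves (b).

### Part (c)

Let $w(\beta)\le r-1$. Since $\theta_2=c$, part (a) gives
$$\lambda_{n-1,\beta}\sim\frac A{\sqrt e}\,\frac{n!}{c^n}\,\frac{c\,\theta_\beta}{n^{w(\beta)+1}}\sim\lambda_{n,\beta\cup(2)}.$$
By Theorem 1, $\lambda_{n-1,\beta}$ is an eigenvalue of $M_n$. By the uniqueness in the second conclusion, it equals $\lambda_{n,\beta\cup(2)}$ for large $n$.

By (a) and (b), every other eigenvalue of $M_{n-1}$ is $O(n!\,c^{-n}n^{-r-1})$. Such an eigenvalue is too small to equal any $\lambda_{n,\alpha}$ with $\alpha\in\mathcal P_r$. This completes the proof of Theorem 2. ∎

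### Proof of Corollary 4

The formula for $\rho_n$ is the case $r=0$ of Theorem 2.

By Proposition 10 and (8), $\Psi_n$ converges in norm to $A\langle\,\cdot\,,\mathbf a_\emptyset\rangle\mathbf b_\emptyset$. Hence $\Phi_n/\rho_n$ converges in norm to
$$\Pi=\sqrt e\,\langle\,\cdot\,,\mathbf a_\emptyset\rangle\,\mathbf b_\emptyset.$$
This is a projection of rank one, since $\langle\mathbf b_\emptyset,\mathbf a_\emptyset\rangle=e^{-1/2}$.

The Riesz projection $\Pi_n$ of $\Phi_n/\rho_n$ for its simple eigenvalue $1$ therefore tends to $\Pi$. Put $\mathcal N_n=\Phi_n/\rho_n-\Pi_n$. Then $\|\mathcal N_n\|\to0$ and $\Pi_n\mathcal N_n=\mathcal N_n\Pi_n=0$.

The element $\mathbf h_\emptyset=p_1^n$ corresponds to $\sqrt{n!}\cdot1\in\mathcal H$. So Lemma 5 gives, for $d\ge2$,
$$\frac{b_{n,d}}{n!\,\rho_n^{\,d-1}}=\langle\Pi_n1,1\rangle+\langle\mathcal N_n^{\,d-1}1,1\rangle.$$
The right side tends to $\langle\Pi1,1\rangle=\sqrt e$, uniformly in $d\ge2$. ∎
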